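\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{\Large Higher sofic homology and a topological phase transition for the Ising chain}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen's sofic homology groups are invariants of probability-preserving actions which record the large-scale holes in their model spaces. Bowen asked whether they can be non-zero in any positive dimension, and whether this can happen for a Markov chain over a free group.

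We answer both questions using the Ising chain. Above the Kesten--Stigum threshold, every compact metrizable space is an asymptotic retract of its model spaces over a suitable sofic approximation, and every finitely generated Abelian group appears in its sofic homology in every positive dimension. Below that threshold the homology always vanishes. We also show that, over any expanding sofic approximation to any infinite group, and in any positive dimension, there is an ergodic action whose homology grows exponentially.
\end{abstract}

\noindent MSC(2020): 37A35 (primary), 37A50, 55N31, 60K35, 82B20 (secondary)

\vspace{7pt}

\noindent Keywords: Sofic homology, model spaces, Ising model, Kesten--Stigum threshold, expander codes

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a countably infinite group with a sofic approximation $\Sigma=(\s_n:G\to\mathrm{Sym}(V_n))_{n\geq1}$, let $\X$ be a finite set, and let $\mu$ be a shift-invariant probability measure on $\X^G$. We call $\mu$ a \textbf{$G$-process}. Each weak$^\ast$-neighbourhood $\calO$ of $\mu$ determines a \textbf{model space} $\Omega(\calO,\s_n)\subseteq\X^{V_n}$, consisting of the labelings whose local statistics lie in $\calO$. The exponential growth rate of these sets is the sofic entropy of Bowen~\cite{Bow10}.

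With the normalized Hamming metric, model spaces also have a shape. Austin~\cite{Aus16} proved that a coarse form of their connectedness is an isomorphism-invariant, which holds for Bernoulli shifts but fails for some of their factors. Bowen~\cite{Bow22} extended this to a homology theory, \textbf{sofic homology}, built from the Vietoris--Rips complexes of the model spaces. The exponential growth rate of its rank in dimension $d$ is an invariant $b_{d,\Sigma}(\mu)$. He used an example with $b_{0,\Sigma}>0$ to disprove the weak Pinsker property for free groups of large rank. Austin, Bowen and Shriver~\cite{ABS} later found a Markov measure whose model spaces are disconnected in a still stronger sense.

All of these examples concern dimension zero. In positive dimensions, the calculations in~\cite{Bow22} are vanishing theorems, for instance for Bernoulli shifts and for amenable groups. The list of open problems at the end of that paper asks whether any action has non-vanishing sofic homology in some dimension $d\geq1$, and whether a Markov chain over a free group can do so. To our knowledge, neither question has been answered.

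We show that the simplest Markov chain is already an example, in all dimensions at once. Let $F_r$ be the free group of finite rank $r\geq2$, let $S$ consist of its free generators and their inverses, and put $q:=2r-1$. Joining $g$ to $sg$ for $s\in S$ makes $F_r$ into a tree. For $0\leq\rho<1$, the \textbf{Ising chain} $\mu_\rho$ is the Markov measure on $\{\pm1\}^{F_r}$ in which each spin is uniform and neighbouring spins have correlation $\rho$. It is mixing and has strictly positive transition probabilities. The value $\rho=q^{-1/2}$ is its \textbf{Kesten--Stigum threshold}, above which distant spins retain information about the spin at the root~\cite{KS66,BRZ95}.

Informally, a compact space $Z$ is an `asymptotic retract' of a sequence of model spaces if there are coarsely continuous maps from $Z$ into those spaces and back whose composition is close to the identity. See Definition~\ref{dfn:retract}.

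\vspace{7pt}

\noindent\textbf{Theorem A}\quad\emph{Suppose that $q^{-1/2}<\rho<1$. For every nonempty compact metrizable space $Z$, there is a sofic approximation to $F_r$ over which $Z$ is an asymptotic retract of the model spaces of $\mu_\rho$.}

\vspace{7pt}

\noindent\textbf{Corollary A$^\prime$}\quad\emph{For such $\rho$, there is a single sofic approximation over which the sofic homology of $\mu_\rho$ contains every finitely generated Abelian group in every dimension $d\geq1$.}

\vspace{7pt}

This answers both of Bowen's questions. The threshold cannot be lowered.

\vspace{7pt}

\noindent\textbf{Theorem B}\quad\emph{If $0\leq\rho<q^{-1/2}$, then the reduced sofic homology of $\mu_\rho$ vanishes in all dimensions, over every sofic approximation to $F_r$.}

\vspace{7pt}

The proof of Theorem A has two parts. First we encode $Z$ as the set of approximate $\pm1$-valued eigenfunctions, with eigenvalue $\rho$, of a sequence of finite stochastic matrices. Then we use those matrices to define random block models, which have served as sofic approximations before in~\cite{ABL22,Shr23}. Each eigenfunction gives a good model for $\mu_\rho$. The main work is the converse: \emph{every} good model determines such an eigenfunction. We extract it using the Kesten--Stigum martingale, which also underlies Sly's proof that $\mu_\rho$ is not a factor of a Bernoulli shift in this range (see~\cite{Lyo17}). We control all good models simultaneously by deleting and rematching a few edges, as in the cavity method~\cite{MM09}.

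Theorem B adapts the random paths that Austin used for Bernoulli shifts~\cite[Section 5]{Aus16}. Our paths come from stochastic localization~\cite{Eld13}, which Nam, Sly and Zhang~\cite{NSZ22} used to express $\mu_\rho$ as a factor of a Bernoulli shift when $q$ is large and $\rho\sqrt q$ is small. We prove the version that we need as Proposition~\ref{prop:innov}, and claim no priority for that intermediate statement.

The sofic approximation in Theorem A is built to order. Our last result finds higher homology over a given approximation, and in much greater quantity. Call $\Sigma$ \textbf{expanding} if there is a finite list $T$ of elements of $G$ such that the operators $f\mapsto|T|^{-1}\sum_{t\in T}f\circ\s_n^t$, acting on mean-zero functions in $\ell^2(V_n)$, have norms bounded away from $1$. Examples include typical random permutation representations of $F_r$, and the approximations of a residually finite Kazhdan group by its finite quotients.

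\vspace{7pt}

\noindent\textbf{Theorem C}\quad\emph{Let $\Sigma$ be an expanding sofic approximation to a countably infinite group $G$. For every $d\geq1$ there is an ergodic $G$-process $\mu$ with $b_{d,\Sigma}(\mu)>0$.}

\vspace{7pt}

Here we use the expander codes of Tanner~\cite{Tan81} and Sipser and Spielman~\cite{SS96}. Parity checks were used to disconnect model spaces in~\cite{ABS}. In our construction, exponentially many of the resulting clusters each carry an essential $d$-sphere.

Our methods leave the following open.

\begin{ques}
Does Theorem B hold at $\rho=q^{-1/2}$? Can a process have connected model spaces and also $b_{d,\Sigma}>0$ for some $d\geq1$?\fin
\end{ques}

\section{Sofic homology}

\subsection{Model spaces and their homology}

We often write $gv$ for $\s^g(v)$. The sequence $\Sigma$ is a \textbf{sofic approximation} if, for any $g,h\in G$ with $g\neq e$, the proportion of $v\in V_n$ satisfying $g(hv)=(gh)v$ and $gv\neq v$ tends to $1$. For $\s:G\to\mathrm{Sym}(V)$ and $x\in\X^V$, put
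\[\Pi_v(x):=(x_{gv})_{g\in G},\qquad P^\s_x:=\frac1{|V|}\sum_{v\in V}\delta_{\Pi_v(x)},\qquad\Omega(\calO,\s):=\{x:\ P_x^\s\in\calO\}.\]
Let $\Ham(x,x')$ be the proportion of coordinates at which $x$ and $x'$ differ. A function on $\X^G$ is \textbf{local} if it depends on finitely many coordinates. Neighbourhoods of $\mu$ are always weak$^\ast$-open.

Let $R_n(\calO,\kappa)$ be the simplicial complex whose simplices are the subsets of $\Omega(\calO,\s_n)$ of diameter less than $\kappa$. Given neighbourhoods $\calO_1\subseteq\calO_2$ of $\mu$, scales $0<\kappa_1\leq\kappa_2$ and $L<\infty$, Bowen's group
\begin{equation}\label{eq:H}
H_d^L(\calO_1,\calO_2,\kappa_1,\kappa_2,\s_n)
\end{equation}
is the subgroup of the integral homology $H_d(R_n(\calO_2,\kappa_2))$ generated by those cycles of $R_n(\calO_1,\kappa_1)$ which involve at most $L$ simplices. He defines
\[b_{d,\Sigma}(\mu):=\sup_{\calO_2,\kappa_2}\ \inf_{\calO_1,\kappa_1}\ \sup_L\ \limsup_{n\to\infty}\frac1{|V_n|}\log\dim_\bbQ\big(H_d^L(\calO_1,\calO_2,\kappa_1,\kappa_2,\s_n)\otimes\bbQ\big).\]

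The $d$-dimensional sofic homology \textbf{vanishes} if for all $\calO_2,\kappa_2$ there are $\calO_1,\kappa_1$ such that, for each $L$, the group~(\ref{eq:H}) is trivial for all large $n$. For this purpose we use reduced homology when $d=0$. It \textbf{contains} a group $A$ if there are $\calO_2,\kappa_2$ such that for all $\calO_1,\kappa_1$ there is an $L$ for which $A$ embeds into~(\ref{eq:H}) for all large $n$. The isomorphism-invariance of the theory is proved in~\cite[Theorem 4.3]{Bow22}.

\subsection{Asymptotic retracts}

\begin{dfn}[Asymptotic retract]\label{dfn:retract}
A compact metrizable space $Z$ is an \textbf{asymptotic retract} of the model spaces of $\mu$ over $\Sigma$ if there are a compatible metric $d_Z$ and maps $i_n:Z\to\X^{V_n}$ with these properties.
\begin{itemize}
\item[i)] Uniformly in $z,z'\in Z$, we have $P^{\s_n}_{i_n(z)}\to\mu$ and $\Ham(i_n(z),i_n(z'))\to d_Z(z,z')$.
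\item[ii)] For every $\eps>0$ there are a neighbourhood $\calO$ of $\mu$, a scale $\kappa>0$ and, for all large $n$, maps $p_n:\Omega(\calO,\s_n)\to Z$ such that $d_Z(p_n(i_n(z)),z)<\eps$ for all $z$, and
\[\Ham(x,x')<\kappa\quad\Longrightarrow\quad d_Z(p_n(x),p_n(x'))<\eps.\]
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:retract}
If a finite polyhedron $Z$ is an asymptotic retract, then the $d$-dimensional sofic homology contains $H_d(Z)$ for every $d\geq1$.
\end{lem}

\begin{proof}
Embed $Z$ into a Euclidean space as a retract of an open set $U$. Choose $\eps$ so that every subset of $Z$ of $d_Z$-diameter at most $4\eps$ has its convex hull in $U$. Let $\calO_2$, $\kappa_2$ and $p_n$ be given by (ii) for this $\eps$. Extending $p_n$ affinely over simplices and then retracting $U$ onto $Z$ gives a continuous map $R_n(\calO_2,\kappa_2)\to Z$.

Given $\calO_1$ and $\kappa_1$, triangulate $Z$ with mesh less than $\min\{\eps,\kappa_1\}$, and let $L$ be the number of simplices. By (i), for large $n$ the restriction of $i_n$ to the vertices defines a simplicial map $Z\to R_n(\calO_1,\kappa_1)$. If $z$ lies in a simplex, then $p_ni_n$ sends every vertex of that simplex to within $2\eps$ of $z$. A straight-line homotopy inside $U$, followed by the retraction, therefore joins the composition
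\[Z\to R_n(\calO_1,\kappa_1)\subseteq R_n(\calO_2,\kappa_2)\to Z\]
to the identity. So $H_d(Z)$ injects into $H_d(R_n(\calO_2,\kappa_2))$, with image inside~(\ref{eq:H}).
\end{proof}

\begin{proof}[Proof of Corollary A$^\prime$ from Theorem A]
Apply Theorem A to the product of the countably many nonempty finite simplicial complexes. Each factor is a retract of that product, and hence is itself an asymptotic retract, since the retraction is uniformly continuous. For $d\geq1$, every finitely generated Abelian group is $H_d$ of some finite complex. Now apply Lemma~\ref{lem:retract}.
\end{proof}

\section{Compact spaces as sets of eigenfunctions}

A function is \textbf{Boolean} if it takes values in $\{\pm1\}$. A \textbf{reversible chain} is a triple $(I,\pi,\T)$ in which $I$ is a finite set, $\pi$ is a strictly positive probability vector, and $\T$ is a stochastic matrix satisfying $\pi_i\T_{ij}=\pi_j\T_{ji}$. Norms and inner products of functions on $I$ refer to $\pi$.

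\begin{prop}\label{prop:encode}
Let $0<\rho<1$, and let $Z$ be nonempty, compact and metrizable. There are a compatible metric $d_Z\leq1/2$, reversible chains $(I_n,\pi_n,\T_n)$ and maps $j_n:Z\to\{\pm1\}^{I_n}$ such that:
\begin{itemize}
\item[i)] each $j_n(z)$ has mean zero, and $\|\T_nj_n(z)-\rho j_n(z)\|_2\to0$ uniformly in $z$;
\item[ii)] $\|j_n(z)-j_n(z')\|_1\to2d_Z(z,z')$ uniformly in $z,z'$;
\item[iii)] if Boolean functions $w_n$ on $I_n$ satisfy $\|\T_nw_n-\rho w_n\|_2\to0$ along a subsequence, then along that subsequence the $L^1$-distance from $w_n$ to $j_n(Z)\cup(-j_n(Z))$ tends to $0$.
\end{itemize}
\end{prop}

We begin by describing $Z$ through linear equations in Boolean unknowns.

\begin{lem}\label{lem:equations}
There are a standard probability space $(Y,\nu)$, a positive semidefinite operator $Q$ of norm at most $1$ on both $L^2(\nu)$ and $L^\infty(\nu)$, and a continuous injection $z\mapsto w_z$ from $Z$ into $L^2(\nu)$, with the following properties. The functions $w_z$ are Boolean, lie in $\ker Q$, and equal $1$ on a common set of measure $1/2$. Any Boolean sequence with $\langle Qw_n,w_n\rangle\to0$ has a subsequence converging in $L^2$ to $w_z$ or $-w_z$ for some $z$.
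\end{lem}

\begin{proof}
\emph{Step 1.}\quad Assume that $Z\subseteq[0,1]^\bbN$. Give $A:=\bbN\times[0,1]\times\{\pm1\}$ the product $\alpha$ of the weights $2^{-i}$, Lebesgue measure and the uniform measure. For $a=(i,t,\epsilon)$, put
\[\bar a:=(i,t,-\epsilon)\quad\hbox{and}\quad C_a:=\{z\in Z:\ \epsilon(z_i-t)\geq0\}.\]
Let $N_k\subseteq A^k$ be the set of tuples for which $C_{a_1}\cap\dots\cap C_{a_k}=\emptyset$. It is open, because $Z$ is compact.

Let $Y$ be the disjoint union of a point $\ast$, one copy of $A$, and two copies of $A^k$ for each $k\geq2$. Let $\nu\{\ast\}=1/2$, and let $\nu$ be a positive multiple of $\alpha^{\times k}$ on each copy of $A^k$. Given $w\in L^2(\nu)$, denote the restrictions of $(w+w(\ast))/2$ to these copies by $f_1$ and by $f_k,f_k'$. Consider the following equations, which are linear in $w$ and are required almost everywhere:
\begin{align}
f_1(a)+f_1(\bar a)&=w(\ast),\label{eq:not}\\
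f_{k-1}(a_1,\dots,a_{k-1})+f_1(a_k)&=(2f_k+f_k')(a_1,\dots,a_k)&&(k\geq2),\label{eq:and}\\
1_{N_k}f_k&=0&&(k\geq1).\label{eq:forbid}
\end{align}
List them as $D_jw=0$ for $j\geq1$. Each $D_j$ is bounded for both the $L^1$ and the $L^\infty$ norms. Hence $Q:=\sum_jc_jD_j^\ast D_j$ satisfies the required bounds if the constants $c_j>0$ are small enough.

If $w$ is Boolean and $w(\ast)=1$, then all the $f_k$ and $f_k'$ take values in $\{0,1\}$. In that case~(\ref{eq:and}) determines them from $f_1$, and gives $f_k=f_1^{\otimes k}$. Let $w_z$ be obtained in this way from $f_1^z(a):=1_{C_a}(z)$. It satisfies all the equations. The map $z\mapsto w_z$ is continuous and injective, since $\|f_1^z-f_1^{z'}\|_1=\sum_i2^{-i}|z_i-z_i'|$.

\vspace{7pt}

\emph{Step 2.}\quad Suppose that $\langle Qw_n,w_n\rangle\to0$, so that $D_jw_n\to0$ for each $j$. Changing signs, assume that $w_n(\ast)=1$. The functions $D_jw_n$ are integer-valued, so each equation fails on a set whose measure tends to $0$. Pass to a subsequence along which the corresponding functions $f_{1,n}$ converge weakly to some $b:A\to[0,1]$.

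Equation~(\ref{eq:not}) gives $\int b\,d\alpha=1/2$. Since $f_{1,n}^{\otimes k}\to b^{\otimes k}$ weakly, (\ref{eq:and}) and~(\ref{eq:forbid}) show that $N_k$ is null for $(b\alpha)^{\times k}$. Being open, it is disjoint from the support of that measure. Thus the sets $C_a$ with $a\in\mathrm{supp}(b\alpha)$ have the finite intersection property, and share a point $z$. It follows that $b\leq f_1^z$ almost everywhere, and equality holds because both have integral $1/2$.

Weak convergence of indicator functions to an indicator function implies norm convergence. So $f_{1,n}\to f_1^z$ in measure, and~(\ref{eq:and}) gives $w_n\to w_z$ in measure on every piece of $Y$, hence in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
Put $d_Z(z,z'):=\nu\{w_z\neq w_{z'}\}$. Let $Y_n$ be an increasing, generating sequence of finite partitions of $Y$ into sets of positive measure, with conditional expectations $E_n$. Regard $Q_n:=E_nQE_n$ as a matrix indexed by $Y_n$. It is self-adjoint with respect to $\nu$, and its absolute row sums are at most $1$.

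Let $c:=(1-\rho)/4$ and $\T_n^-:=\rho-cQ_n$. Let $\T_n^+$ have off-diagonal entries $c|Q_n(y,y')|$, and diagonal entries chosen to make each row sum to $1$. Those diagonal entries are at least $1-c\geq\rho+c$, so $|\T_n^-|\leq\T_n^+$ entrywise. On $I_n:=Y_n\times\{\pm1\}$, with $\pi_n$ the product of $\nu$ and the uniform measure, the formula
\[\T_n\big((y,\epsilon),(y',\epsilon')\big):=\tfrac12\big(\T_n^+(y,y')+\epsilon\epsilon'\,\T_n^-(y,y')\big)\]
therefore defines a reversible chain. It acts as $\T_n^+$ on functions which are even in $\epsilon$, and as $\T_n^-$ on those which are odd.

Let $j_n(z)(y,\epsilon):=\epsilon\,\mathrm{sgn}(E_nw_z(y))$, where $\mathrm{sgn}(0):=1$. By compactness,
\[\|\mathrm{sgn}(E_nw_z)-w_z\|_2\leq2\|E_nw_z-w_z\|_2\to0\quad\hbox{uniformly in }z.\]
This gives (ii), and also (i) because $Qw_z=0$.

For (iii), the self-adjoint matrix $\T_n^+-1$ has absolute row sums at most $2c$, so $\|(\T_n^+-\rho)f\|_2\geq2c\|f\|_2$ for all $f$. The even part of $w_n$ must therefore tend to $0$. So $w_n(y,\epsilon)=\epsilon w_n'(y)$ outside a set of measure $o(1)$, where $w_n':=w_n(\cdot,1)$. The odd part now gives $\langle Qw_n',w_n'\rangle=\langle Q_nw_n',w_n'\rangle\to0$, and Lemma~\ref{lem:equations} finishes the proof.
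\end{proof}

\section{Block models and Theorem A}

Throughout this section $G=F_r$, $\mu=\mu_\rho$ and $q^{-1/2}<\rho<1$. We put $\lambda:=q\rho$ and $\vartheta:=q\rho^2$. Both are greater than $1$.

\subsection{Branch averages}

For $t\in S$, let $B_t^\ell$ be the set of reduced words of length $\ell+1$ whose rightmost letter is $t$. On $\{\pm1\}^G$ define
\[m_t^\ell(x):=\lambda^{-\ell}\sum_{g\in B_t^\ell}x_g\qquad\hbox{and}\qquad M^\ell:=\frac1{\rho|S|}\sum_{t\in S}m_t^\ell.\]
Thus $M^\ell$ is $\rho^{-\ell-1}$ times the average spin on the sphere of radius $\ell+1$.

For $0\leq j\leq\ell$, consider the pairs $g,g'\in B_t^\ell$ whose paths from $e$ share exactly $j+1$ edges. There are at most $q^jq^{2(\ell-j)}$ of these, each with correlation $\rho^{2(\ell-j)}$. Summing over them gives
\begin{equation}\label{eq:pairs}
\lambda^{-2\ell}\sum_{g,g'}\int x_gx_{g'}\,d\mu\leq\vartheta^{-j}.
\end{equation}
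So the martingale $(m_t^\ell)_\ell$ is bounded in $L^2(\mu)$, and converges there to a limit $m_t$. Write $M$ for the limit of $M^\ell$. Given $x_e$, the variables $m_t$ are independent with mean $\rho x_e$. Hence, for distinct $t_1,\dots,t_4\in S$, the following products are integrable and satisfy
\begin{equation}\label{eq:moments}
\int m_{t_1}m_{t_2}\,d\mu=\rho^2,\qquad\int m_{t_1}m_{t_2}m_{t_3}m_{t_4}\,d\mu=\rho^4.
\end{equation}

When $G$ acts on $V$ and $x\in\{\pm1\}^V$ is understood, we write $m_t^\ell(v)$ for $m_t^\ell(\Pi_v(x))$, and similarly for $M^\ell$. Then
\begin{equation}\label{eq:recursion}
m_s^{\ell+1}(v)=\lambda^{-1}\sum_{t\neq s^{-1}}m_t^\ell(sv).
\end{equation}

\subsection{Decoupling in random block models}

Fix a reversible chain $(I,\pi,\T)$. For large $N$, let $N_{ij}:=\lfloor N\pi_i\T_{ij}\rfloor$, which is symmetric in $i,j$. Let $V$ be a set with a labeling $\omega:V\to I$ whose fibre over $i$ has size $\sum_jN_{ij}$. Independently for each free generator $s$, choose $\s^s$ uniformly among the permutations of $V$ such that
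\[|\{v:\ \omega(v)=i,\ \omega(sv)=j\}|=N_{ij}\qquad\forall i,j.\]
This defines a random homomorphism $\s:G\to\mathrm{Sym}(V)$, the \textbf{block model}. Each of these permutations has the same law as its inverse. For $F:V\to\bbR$, let $\ol F:I\to\bbR$ record its averages over the fibres of $\omega$. Let $\mu_\T$ be the stationary Markov measure on $I^G$ which uses $\T$ across every edge.

\begin{lem}\label{lem:local}
As $N\to\infty$, we have $P^\s_\omega\to\mu_\T$ in probability, and the proportion of points fixed by any given $g\neq e$ tends to $0$ in probability.
\end{lem}

\begin{proof}
Explore balls of fixed radius about two independent uniform vertices, one edge at a time. When a new edge is followed from a vertex labeled $i$, its other end has label $j$ with conditional probability $\T_{ij}+O(1/N)$, and has already been seen with conditional probability $O(1/N)$. So the two labeled balls are asymptotically independent trees with law given by $\mu_\T$. Now apply Chebyshev's inequality.
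\end{proof}

The next lemma is the heart of the proof. It shows that, in any good model, the branch averages on the two sides of an edge interact only through the labels $\omega$. Given $s\in S$ and Lipschitz functions $\varphi,\psi:\bbR^q\to[-1,1]$, let
\[F:=\varphi\big((m_t^\ell)_{t\neq s}\big)\qquad\hbox{and}\qquad F':=\psi\big((m_t^\ell)_{t\neq s^{-1}}\big).\]

\begin{lem}\label{lem:decouple}
Fix $s$, $\varphi$, $\psi$ and $\eta\in(0,1)$. For every sufficiently large $\ell$ there is a neighbourhood $\calO$ of $\mu$ such that the following holds for every reversible chain. With probability tending to $1$ as $N\to\infty$, all $x\in\Omega(\calO,\s)$ and all $h:I\to[-1,1]$ satisfy
\begin{equation}\label{eq:decouple}
\Big|\frac1{|V|}\sum_{v\in V}h(\omega(v))F(v)F'(sv)-\big\langle h\ol F,\T\ol{F'}\big\rangle\Big|\leq6\eta.
\end{equation}
\end{lem}

It is essential that $\ell$ and $\calO$ do not depend on the chain.

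\begin{proof}
\emph{Step 1.}\quad We first estimate $F$ and $F'$ from a small amount of data. Let $\delta>0$ be small and let $\zeta:=\eta^2\delta/64$. Independently of $\s$ and of each other, choose $J,K\subseteq V$ by including each vertex independently with probability $\delta$, respectively $\zeta$. Call the $s$-edge from $v$ to $sv$ \textbf{deleted} if $v\in J$. Let $\chi_g(v)$ be the indicator that $gv\in K$ and that the path from $v$ spelled by the reduced word $g$ crosses no deleted edge. Writing $k(g)$ for the number of letters $s^{\pm1}$ in $g$, put
\[\widehat m_t(v):=\lambda^{-\ell}\sum_{g\in B_t^\ell}\frac{\chi_g(v)}{\zeta(1-\delta)^{k(g)}}\,x_{gv}.\]
Define $\widehat F$ and $\widehat F'$ by using $\widehat m_t$ in place of $m_t^\ell$. Let $\bbE'$ denote expectation over $J$ and $K$.

Call $v$ \textbf{regular} if $g\mapsto gv$ is injective on words of length at most $\ell+2$. For regular $v$, the quantity $\bbE'(\widehat m_t(v)-m_t^\ell(v))^2$ is a fixed local function of $\Pi_v(x)$. The random weights in $\widehat m_t(v)$ then have mean $1$ and variance at most $\zeta^{-1}(1-\delta)^{-\ell-1}$. For two distinct words whose paths share $j+1$ edges, their covariance lies between $0$ and $(1-\delta)^{-j-1}-1$. By~(\ref{eq:pairs}), the $\mu$-integral of this local function is at most
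\[\sum_{j\geq0}\vartheta^{-j}\big((1-\delta)^{-j-1}-1\big)+\zeta^{-1}(1-\delta)^{-\ell-1}\vartheta^{-\ell}.\]
Since $\vartheta>1$, the sum tends to $0$ with $\delta$. Once $\delta$ is fixed with $(1-\delta)\vartheta>1$, the last term tends to $0$ as $\ell\to\infty$. We may therefore choose $\delta$, then any sufficiently large $\ell$, and then $\calO$, so that
\begin{equation}\label{eq:sample}
\frac1{|V|}\sum_v\bbE'|\widehat F(v)-F(v)|\leq\eta\quad\hbox{and}\quad\frac1{|V|}\sum_v\bbE'|\widehat F'(v)-F'(v)|\leq\eta
\end{equation}
whenever $x\in\Omega(\calO,\s)$ and the proportion of irregular vertices is small enough.

\vspace{7pt}

\emph{Step 2.}\quad Condition on $J$, $K$ and all edges which are not deleted. This determines the set $J':=sJ$ and the number $N_{ij}'$ of deleted edges from label $i$ to label $j$. It also determines $\widehat F$ and $\widehat F'$ as functions of $x|_K$. So there are at most $2^{|K|}$ possibilities for this pair of functions.

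The restriction of $\s^s$ to $J$ is now uniform among the bijections $J\to J'$ with those edge counts. It can be generated by composing one such bijection, on both sides, with independent uniform label-preserving permutations of $J$ and $J'$. For fixed $x|_K$ and $h$, the sum
\[\Xi:=\sum_{v\in J}h(\omega(v))\widehat F(v)\widehat F'(sv)\]
therefore has conditional mean
\[\Xi_0:=\sum_{i,j}N_{ij}'\,h(i)\Big(\mathop{\mathrm{avg}}_{J\cap\omega^{-1}(i)}\widehat F\Big)\Big(\mathop{\mathrm{avg}}_{J'\cap\omega^{-1}(j)}\widehat F'\Big).\]
A transposition in either permutation changes $\Xi$ by at most $4$. Revealing their $2|J|$ values in turn, Azuma's inequality bounds the conditional probability of $|\Xi-\Xi_0|>\eta|J|$ by $2e^{-\eta^2|J|/64}$.

Take a union bound over $x|_K$ and $h\in\{\pm1\}^I$. We have $|J|/N\to\delta$ and $|K|/N\to\zeta$ in probability, and $\zeta\log2<\eta^2\delta/64$. Using linearity in $h$, we find that with probability tending to $1$,
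\begin{equation}\label{eq:rematch}
|\Xi-\Xi_0|\leq\eta|J|\qquad\forall x\in\{\pm1\}^V,\ \forall h\in[-1,1]^I.
\end{equation}

\vspace{7pt}

\emph{Step 3.}\quad By Step 2 and Lemma~\ref{lem:local}, with probability tending to $1$ the homomorphism $\s$ has $o(N)$ irregular vertices and gives conditional probability at least $1/2$ to~(\ref{eq:rematch}). Fix such a $\s$, and then fix any $x\in\Omega(\calO,\s)$ and any $h$. Only $J$ and $K$ remain random.

Each sum over vertices that appears in $\Xi$ or $\Xi_0$ has bounded terms, and each term depends on $J$ and $K$ only within a bounded distance of its vertex. These sums have variance $O(N)$, uniformly in $\s$, $x$ and $h$. Moreover, if $v$ is regular then $\widehat F(v)$ and $\widehat F'(sv)$ do not depend on whether $v\in J$, since none of their paths uses the edge from $v$ to $sv$. So with probability $1-o(1)$ we have
\begin{align*}
\Xi/|J|&=\frac1{|V|}\sum_vh(\omega(v))\,\bbE'\big[\widehat F(v)\widehat F'(sv)\big]+o(1),\\
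\Xi_0/|J|&=\big\langle h\,\ol{\bbE'\widehat F},\ \T\,\ol{\bbE'\widehat F'}\big\rangle+o(1),
\end{align*}
with the same uniformity. Some choice of $J$ and $K$ satisfies these as well as~(\ref{eq:rematch}). Hence the two main terms on the right differ by at most $\eta+o(1)$. By~(\ref{eq:sample}), removing the hats changes each of them by at most $2\eta+o(1)$. This proves~(\ref{eq:decouple}).
\end{proof}

\subsection{Proof of Theorem A}

Given $Z$, take the chains and maps of Proposition~\ref{prop:encode}. Enumerate the countably many instances of Lemma~\ref{lem:decouple} in which $\eta$ is rational, $\ell$ is large enough for that lemma, and $\varphi$ and $\psi$ are of the form $\cos\langle\xi,\cdot\rangle$ or $\sin\langle\xi,\cdot\rangle$ with $\xi\in\bbQ^q$. For each $n$, take $N$ so large that some outcome $(V_n,\omega_n,\s_n)$ of the block model for $(I_n,\pi_n,\T_n)$ has these properties:
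\begin{itemize}
\item[a)] each non-identity element of length at most $n$ fixes at most $|V_n|/n$ points;
\item[b)] the marginals of $P^{\s_n}_{\omega_n}$ and $\mu_{\T_n}$ on the ball of radius $n$ are within $1/n$ in total variation;
\item[c)] the conclusion of Lemma~\ref{lem:decouple} holds in the first $n$ instances.
\end{itemize}
By (a), $\Sigma:=(\s_n)_n$ is a sofic approximation. For $x\in\{\pm1\}^{V_n}$, let
\[W_n^\ell(x):=\ol{M^\ell}:I_n\to\bbR.\]

\begin{prop}\label{prop:extract}
Suppose that $P^{\s_n}_{x_n}\to\mu$ along a non-principal ultrafilter $\mathcal U$. Then there are Boolean functions $w_n$ on $I_n$ such that
\[\lim_{\mathcal U}\|\T_nw_n-\rho w_n\|_2=0\quad\hbox{and}\quad\lim_{\mathcal U}\|W_n^\ell(x_n)-w_n\|_1\leq\|M^\ell-M\|_{L^1(\mu)}\quad\forall\ell.\]
\end{prop}

\begin{proof}
\emph{Step 1.}\quad We work on the ultraproduct of the sets $V_n$, with its Loeb probability measure and its measure-preserving $G$-action. The translates of $\lim_{\mathcal U}x_n$ have joint law $\mu$. So the functions $m_t^\ell$ and their $L^2$-limits $m_t$ are defined on this space, and satisfy~(\ref{eq:moments}).

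Let $\B$ be the $\s$-algebra generated by ultraproducts of unions of fibres of $\omega_n$. The elements of $L^\infty(\B)$ are the ultralimits of uniformly bounded sequences $h_n\circ\omega_n$, and by (b) their integrals may be computed using $\pi_n$. For the ultralimit of a uniformly bounded sequence of functions on $V_n$, the conditional expectation onto $\B$ is the ultralimit of their fibre averages. The matrices $\T_n$ induce a contraction $\T$ of $L^2(\B)$.

Take the ultralimit of~(\ref{eq:decouple}), then let $\ell\to\infty$, and then let $\eta\to0$. For $h\in L^\infty(\B)$ this gives
\[\bbE\big[h\,F\cdot(F'\circ s)\big]=\bbE\big[h\,F\cdot\T\,\bbE[F'\,|\,\B]\big],\]
where now $F=\varphi((m_t)_{t\neq s})$ and $F'=\psi((m_t)_{t\neq s^{-1}})$. Our sines and cosines span a dense subspace of $L^2$ for any Borel probability measure on $\bbR^q$. So the identity extends to all square-integrable $F$ and $F'$ of this form. Choose $F':=\lambda^{-1}\sum_{t\neq s^{-1}}m_t$, for which $F'\circ s=m_s$ by~(\ref{eq:recursion}). Writing $u_t:=\bbE[m_t\,|\,\B]$, we obtain
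\begin{equation}\label{eq:conditional}
\bbE\big[m_s\,\big|\,\B,(m_t)_{t\neq s}\big]=\lambda^{-1}\sum_{t\neq s^{-1}}\T u_t=u_s.
\end{equation}
The second equality holds because the middle expression is $\B$-measurable.

\vspace{7pt}

\emph{Step 2.}\quad Let $w:=\bbE[M\,|\,\B]$, so that $\rho w$ is the average of the $u_s$. Averaging~(\ref{eq:conditional}) over $s$ gives $\T w=\rho w$. Subtracting that average gives
\[\lambda(u_s-\rho w)=-\T(u_{s^{-1}}-\rho w).\]
Since $\lambda>1$ and $\T$ is a contraction, it follows that $u_s=\rho w$ for all $s$.

By~(\ref{eq:conditional}), we may now replace the factors in~(\ref{eq:moments}) by $\rho w$, one at a time. Each replacement is a conditional expectation of the whole product, so it preserves integrability and the integral. Thus $\bbE w^2=\bbE w^4=1$, and so $\bbE(w^2-1)^2=0$.

Hence $w$ is Boolean and $\B$-measurable, and is the ultralimit of Boolean functions $w_n\circ\omega_n$. The two assertions follow from $\T w=\rho w$ and from $\|\bbE[M^\ell-M\,|\,\B]\|_1\leq\|M^\ell-M\|_1$.
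\end{proof}

\begin{proof}[Proof of Theorem A]
Put $i_n(z):=j_n(z)\circ\omega_n$. Let $f:=j_n(z)$, and generate a sample of $\mu_{\T_n}$ on a fixed ball outwards from the root. The value of $f$ at the root is uniform. At each later step, if the parent has label $i$, the next value of $f$ has conditional mean $\T_nf(i)$, whereas the Ising rule prescribes $\rho f(i)$. So the law of these values differs in total variation from the marginal of $\mu$ by at most $\|\T_nf-\rho f\|_1$ times the number of edges. Together with (b) and parts (i) and (ii) of Proposition~\ref{prop:encode}, this proves part (i) of Definition~\ref{dfn:retract}.

Now let $\eps>0$, and fix $\ell$ with $\|M^\ell-M\|_{L^1(\mu)}<\eps/2$. We claim that there is a neighbourhood $\calO$ such that, for all large $n$ and every $x\in\Omega(\calO,\s_n)$, some point $p_n(x)\in Z$ satisfies
\begin{equation}\label{eq:decode}
\min_\pm\big\|W_n^\ell(x)\pm j_n(p_n(x))\big\|_1<\eps/2.
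\end{equation}
Otherwise there are counterexamples $x_n$ along a subsequence, with $P^{\s_n}_{x_n}\to\mu$. Apply Proposition~\ref{prop:extract} with an ultrafilter concentrated on that subsequence, and pass to a further subsequence which realizes both of its limits for our $\ell$. Then Proposition~\ref{prop:encode}(iii) gives a contradiction.

Boolean functions satisfy $\|f+f'\|_1=2-\|f-f'\|_1$. Since $d_Z\leq1/2$, it follows that
\begin{equation}\label{eq:signs}
\min_\pm\|j_n(z)\pm j_n(z')\|_1\to2d_Z(z,z')\quad\hbox{uniformly}.
\end{equation}
Also, the definition of $M^\ell$ and (b) give
\[\|W_n^\ell(x)-W_n^\ell(x')\|_1\leq2\rho^{-\ell-1}\Ham(x,x')+o(1).\]
Let $\kappa:=\eps\rho^{\ell+1}/4$. If $x,x'\in\Omega(\calO,\s_n)$ and $\Ham(x,x')<\kappa$, then these estimates yield $2d_Z(p_n(x),p_n(x'))\leq3\eps/2+o(1)$.

Finally, by (b) and Proposition~\ref{prop:encode}(i),
\[W_n^\ell(i_n(z))=\rho^{-\ell-1}\T_n^{\ell+1}j_n(z)+o(1)=j_n(z)+o(1)\]
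in $L^1$, uniformly in $z$. So~(\ref{eq:decode}) and~(\ref{eq:signs}) give $2d_Z(p_n(i_n(z)),z)\leq\eps/2+o(1)$. This verifies part (ii) of Definition~\ref{dfn:retract}.
\end{proof}

\section{Vanishing below the threshold}

\subsection{A criterion for vanishing}

\begin{lem}\label{lem:deform}
Let $\mu$ be a $G$-process and $(U,\nu)$ a standard probability space. Suppose that $\Phi_\theta(x,u)$, $0\leq\theta\leq1$, are factor maps from $\mu\times\nu^{\times G}$ to $\mu$, whose $e$-coordinates depend continuously on $\theta$ in probability. If $\Phi_0(x,u)=x$ and $\Phi_1$ depends only on $u$, then the reduced sofic homology of $\mu$ vanishes in all dimensions over every $\Sigma$.
\end{lem}

\begin{proof}
Fix $\calO_2$ and $\kappa_2$. Subdivide $[0,1]$ finely and approximate the corresponding maps by local ones. This gives a finite $D\subseteq G$ and Borel maps $\psi_0,\dots,\psi_k:(\X\times U)^D\to\X$ such that $\psi_0=x_e$, $\psi_k$ depends only on $u$, consecutive maps disagree with probability less than $\kappa_2/2$, and the process obtained by translating each $\psi_j$ has its law in $\calO_2$.

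For $u\in U^{V_n}$, define $f_j(x):=(\psi_j(\Pi_v(x),\Pi_v(u)))_{v\in V_n}$. Each $f_j$ is $|D|$-Lipschitz. If $u$ is drawn from $\nu^{\times V_n}$, then the empirical average of any bounded local function of $(x,u)$ has variance $o(1)$, and mean within $o(1)$ of its integral against $P_x^{\s_n}\times\nu^{\times G}$, uniformly in $x$. Hence there is a neighbourhood $\calO_1\subseteq\calO_2$ such that, uniformly in $x\in\Omega(\calO_1,\s_n)$, with probability $1-o(1)$ we have
\[f_j(x)\in\Omega(\calO_2,\s_n)\quad\hbox{and}\quad\Ham(f_j(x),f_{j+1}(x))<\kappa_2/2\quad\hbox{for all relevant }j.\]

Let $\kappa_1:=\kappa_2/(2|D|)$, and consider a $d$-cycle of $R_n(\calO_1,\kappa_1)$ with at most $L$ simplices. If $n$ is large in terms of $d$ and $L$, some $u$ has the above property at all of its vertices. For each simplex of the cycle, the union of its images under $f_j$ and $f_{j+1}$ then has diameter less than $\kappa_2$. Thus consecutive maps from its support into $R_n(\calO_2,\kappa_2)$ are contiguous, and so homotopic. Since $f_0$ is the inclusion and $f_k$ is constant, the cycle is trivial in reduced homology.
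\end{proof}

\subsection{Proof of Theorem B}

Let $G=F_r$ and $\rho<q^{-1/2}$. Define $\Gamma(g,h):=\rho^{\mathrm{dist}(g,h)}$, using distance in the tree. By Haagerup's inequality~\cite{Haa79}, summation over spheres of radius $\ell$ has norm $O((\ell+1)q^{\ell/2})$ on $\ell^2(G)$. So $\Gamma$ is a bounded operator on $\ell^2(G)$.

For a ball $\Lambda$ about $e$ and $y\in\bbR^\Lambda$, let $b^\Lambda(y)$ be the mean of the probability measure obtained by tilting the $\Lambda$-marginal of $\mu_\rho$ by $e^{\langle y,x\rangle}$. The derivatives of $b^\Lambda$ are the covariances of that measure. The following is the tree case of an inequality from~\cite{DSS23}.

\begin{lem}\label{lem:cov}
We have $|\partial b_g^\Lambda/\partial y_h|\leq\Gamma(g,h)$ everywhere.
\end{lem}

\begin{proof}
The tilted measure is a Markov field of two-valued spins on a tree, so correlation coefficients multiply along paths. It suffices to bound them by $\rho$ for adjacent spins. Let $p$ be their joint law, and put $\alpha:=\sqrt{p_{++}p_{--}}$ and $\beta:=\sqrt{p_{+-}p_{-+}}$. Then $\alpha/\beta=(1+\rho)/(1-\rho)$ for every $y$. By the Cauchy--Schwarz inequality, the product of the two marginal probabilities of either spin is at least $(\alpha+\beta)^2$. So the correlation coefficient lies between $0$ and $(\alpha^2-\beta^2)/(\alpha+\beta)^2=\rho$.
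\end{proof}

Let $x$ have law $\mu_\rho$, and let $B=(B_g)_{g\in G}$ be i.i.d.\ standard Brownian motions, independent of $x$. Put
\[y_g(t):=tx_g+B_g(t)\qquad\hbox{and}\qquad W_g(t):=y_g(t)-\int_0^t\bbE[x_g\,|\,y(u)]\,du.\]
Then $W$ is an equivariant function of $(x,B)$.

\begin{prop}\label{prop:innov}
The $W_g$ are independent standard Brownian motions, and $x=\Psi(W)$ almost surely for some equivariant Borel map $\Psi$.
\end{prop}

\begin{proof}
By Bayes' formula, $b^\Lambda(y_\Lambda(t))$ is the conditional mean of $x_\Lambda$ given $y_\Lambda$ up to time $t$. The innovation theorem~\cite[Chapter 7]{LS01} therefore shows that the process $W^\Lambda$ defined by
\begin{equation}\label{eq:sde}
y_\Lambda(t)=W^\Lambda(t)+\int_0^tb^\Lambda(y_\Lambda(u))\,du
\end{equation}
is a standard Brownian motion in $\bbR^\Lambda$. Fix $\tau<\infty$. By martingale convergence, $\bbE\sup_{t\leq\tau}|W_g^\Lambda(t)-W_g(t)|\to0$ for each $g$ as $\Lambda\uparrow G$. This proves the first assertion.

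Since $b^\Lambda$ is Lipschitz, (\ref{eq:sde}) has a unique solution for every continuous driving path. Write $y_e(\tau)=\Theta^\Lambda(W^\Lambda)$. Lemma~\ref{lem:cov} and coordinatewise iteration of~(\ref{eq:sde}) give
\begin{equation}\label{eq:gronwall}
|\Theta^\Lambda(f)-\Theta^\Lambda(f')|\leq\sum_{g\in\Lambda}a_g\sup_{t\leq\tau}|f_g(t)-f_g'(t)|,\qquad a_g:=(\exp\tau\Gamma)(e,g).
\end{equation}
The vector $a$ lies in $\ell^2(G)$ and does not depend on $\Lambda$.

For finite $D\subseteq\Lambda$, obtain $\Theta_D^\Lambda$ from $\Theta^\Lambda$ by integrating out the paths outside $D$ against Wiener measure. By~(\ref{eq:gronwall}), the squared Lipschitz constant of $\Theta^\Lambda$ in those paths, for the Cameron--Martin norm, is at most $\tau\sum_{g\notin D}a_g^2$. The Gaussian Poincar\'e inequality bounds a variance by this constant, so
\[\bbE\big|y_e(\tau)-\Theta_D^\Lambda(W_D^\Lambda)\big|^2\leq\tau\sum_{g\notin D}a_g^2.\]
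By~(\ref{eq:gronwall}) again, replacing $W_D^\Lambda$ by $W_D$ causes an $L^1$-error which tends to $0$ as $\Lambda\uparrow G$. Letting $D\uparrow G$ shows that $y_e(\tau)$ is $W$-measurable. Hence so is $x_e=\lim_{\tau\to\infty}y_e(\tau)/\tau$, and equivariance gives $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $B'$ be another independent copy of $B$, and put
\[\Phi_\theta\big(x,(B,B')\big):=\Psi\big(\cos(\pi\theta/2)\,W+\sin(\pi\theta/2)\,B'\big).\]
The argument of $\Psi$ has the same law for every $\theta$, so each $\Phi_\theta$ is a factor map to $\mu_\rho$. Approximating the $e$-coordinate of $\Psi$ in $L^1$ by bounded continuous functions shows that it varies continuously in probability. Now apply Lemma~\ref{lem:deform}.
\end{proof}

\section{Exponential growth over expanders}

\subsection{Random spheres of models}

Let $G$, $\Sigma$ and $d$ be as in Theorem C. We suppress the index $n$, and put $\eta:=10^{-3}$. Choose a finite field $\bbF$ and a map of sets $\gamma:\bbF\to\mathrm O(d+1)$ whose image is $\eta$-dense in operator norm. Choose also a finite $\eta$-dense subset $A$ of the unit sphere $\mathbb S^d$, and a Borel nearest-point map $[\,\cdot\,]:\mathbb S^d\to A$.

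By the Gilbert--Varshamov bound, there is a $\delta\in(0,\eta)$ such that, for every sufficiently long list $T$, some linear subspace $C_0\leq\bbF^T$ has dimension at least $(1-\eta)|T|$ while each of its non-zero words has at least $\delta|T|$ non-zero entries. Replace the expanding list by the list of all its products of some large fixed length, and compose the corresponding permutations. We obtain a list $T$ for which $C_0$ exists, and permutations $v\mapsto tv$, agreeing with $\s^t$ at all but $o(|V|)$ points, whose average has norm at most $\delta/4$ on mean-zero functions.

Regard $(v,t)\in E:=V\times T$ as an edge from $v$ to $tv$. For $c\in\bbF^E$, let $|c|$ be its proportion of non-zero entries. Say that $c$ \textbf{satisfies} a vertex if its restrictions to the outgoing and to the incoming edges there both lie in $C_0$. The words which satisfy every vertex form a subspace $C$ of dimension at least $(1-2\eta)|E|$. So there is a linear map $\mathrm{Enc}:\bbF^E\to C$ which leaves unchanged a fixed set of at least $(1-2\eta)|E|$ coordinates.

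The next lemma is a version of the distance estimate from~\cite{SS96}.

\begin{lem}\label{lem:gap}
Let $c\in C$, and let $c'$ satisfy all but $\beta|V|$ vertices. If $|c'-c|\leq\delta^2/4$, then $|c'-c|\leq4\beta$.
\end{lem}

\begin{proof}
Put $w:=|c'-c|$. Let $V^+$ and $V^-$ be the sets of vertices at which the outgoing, respectively incoming, word of $c'-c$ is a non-zero element of $C_0$. Each has density at most $w/\delta$. With at most $2\beta|E|$ exceptions, every edge in the support of $c'-c$ runs from $V^+$ to $V^-$. The norm bound therefore gives
\[w\leq2\beta+(w/\delta)^2+(\delta/4)(w/\delta)\leq2\beta+w/2.\qedhere\]
\end{proof}

Choose independent Haar-random matrices $k_v\in\mathrm O(d+1)$ for $v\in V$. Given these, choose the entries of $y\in\bbF^E$ independently as follows. With probability $1-\eta$, let $y_{v,t}$ be the first element of $\bbF$, in a fixed order, whose image under $\gamma$ is within $\eta$ of $k_{tv}k_v^{-1}$. Otherwise let it be uniform. Put $c:=\mathrm{Enc}(y)$. With probability tending to $1$, at most $(3\eta+o(1))|E|$ entries are randomized or changed by $\mathrm{Enc}$, and so
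\begin{equation}\label{eq:connection}
\frac1{|E|}\sum_{v,t}\|\gamma(c_{v,t})-k_{tv}k_v^{-1}\|\leq8\eta.
\end{equation}
With $\X:=\bbF^T\times A$, define
\[x^\theta:=\big(c,([k_v\theta])_{v\in V}\big)\in\X^V\qquad\hbox{for }\theta\in\mathbb S^d.\]
Although $\mathrm{Enc}$ is not local, it does not allow local statistics to detect $\theta$.

\begin{lem}\label{lem:hidden}
For any $\theta,\theta'$ and any local function $F$, the difference $\int F\,dP^\s_{x^\theta}-\int F\,dP^\s_{x^{\theta'}}$ tends to $0$ in probability.
\end{lem}

\begin{proof}
By linearity, assume that $F$ is the product of an additive character of $(\bbF^T)^D$ and a real function $f$ on $A^D$, for a finite $D\subseteq G$. The difference is then $|V|^{-1}\sum_v\chi_v(y)\Delta_v$, where $\chi_v$ is a non-random character of $\bbF^E$ and
\[\Delta_v:=f\big(([k_{gv}\theta])_{g\in D}\big)-f\big(([k_{gv}\theta'])_{g\in D}\big).\]
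Its second moment is the average over $v,v'$ of $\bbE[(\chi_v\ol{\chi_{v'}})(y)\Delta_v\Delta_{v'}]$.

Fix $m\in\bbN$. If the character $\chi_v\ol{\chi_{v'}}$ is non-trivial on more than $m$ coordinates, then conditioning on the matrices shows that this term is $O((1-\eta)^m)$.

Otherwise, form the graph on $V$ whose edges are those at most $m$ coordinates. Let $U$ be the union of its components which meet $Dv$. Since $U$ lies within distance $m$ of $Dv$ in $(V,E)$, it is disjoint from $Dv'$ for all but $O_m(1)$ choices of $v'$. In that case, replace $k_u$ by $k_uk$ for all $u\in U$, where $k$ is one further Haar-random matrix. This preserves the law of the matrices. It leaves unchanged both $\Delta_{v'}$ and the conditional expectation of the character given the matrices. But the average of $\Delta_v$ over $k$ is zero, since $k\theta$ and $k\theta'$ have the same law. So the term vanishes.

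The second moment is therefore $O((1-\eta)^m)+O_m(1/|V|)$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
\emph{Step 1.}\quad Fix $\theta_0$, and pass to a subsequence along which the random measures $P^\s_{x^{\theta_0}}$ converge in distribution. This is harmless, since $b_{d,\Sigma}$ is defined by a limit superior. Let $\mu$ be any point in the support of the limiting distribution. As a limit of empirical distributions, it is invariant. The norm bound $\delta/4$ for averaging over $T$ passes to mean-zero local functions in $L^2(\mu)$, so $\mu$ is ergodic.

Given the matrices, no entry of $y$ takes any one value with probability greater than $1-\eta/2$, and $c$ agrees with $y$ on a fixed set of at least $|E|/2$ entries. By the usual bound on the size of Hamming balls, we can therefore fix $\beta\in(0,\delta^2/20)$ and $b>0$ such that, for large $n$,
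\begin{equation}\label{eq:spread}
\mathbb P\{|c-c_0|\leq8\beta\}\leq e^{-b|V|}\qquad\forall c_0\in\bbF^E.
\end{equation}

For $(c',a)\in\X^V$, let
\[\mathcal E(c',a):=\frac1{|E|}\sum_{v,t}|a_{tv}-\gamma(c_{v,t}')a_v|.\]
Both this quantity and the proportion of unsatisfied vertices are empirical averages of local functions, up to a uniform error $o(1)$. For $x^{\theta_0}$ the latter is zero, and~(\ref{eq:connection}) implies $\mathcal E\leq10\eta$. Hence $\mu$ has a neighbourhood $\calO_2$ such that, for large $n$, every member of $\Omega(\calO_2,\s)$ has $\mathcal E\leq11\eta$ and satisfies all but $\beta|V|$ vertices. Put $\kappa_2:=\beta$.

\vspace{7pt}

\emph{Step 2.}\quad Let $\calO_1\subseteq\calO_2$ and $\kappa_1\leq\kappa_2$ be given. The map $[\,\cdot\,]$ is locally constant outside a closed null set. So we can fix a geodesic triangulation of $\mathbb S^d$, with mesh less than $\eta$, such that $[k\theta]\neq[k\theta']$ has Haar probability less than $\kappa_1/2$ for adjacent vertices $\theta,\theta'$. Let $L$ be its number of simplices.

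Call an outcome of our random construction \textbf{successful} if it satisfies~(\ref{eq:connection}) and $\theta\mapsto x^\theta$ defines a simplicial map from this triangulation to $R_n(\calO_1,\kappa_1)$. By the choice of $\mu$, Lemma~\ref{lem:hidden} and the law of large numbers, success has probability at least some $p>0$ for all large $n$.

For a successful outcome, define its \textbf{cluster} to be the subcomplex of $R_n(\calO_2,\kappa_2)$ spanned by the vertices $(c',a)$ with $|c'-c|\leq4\beta$. Since $5\beta<\delta^2/4$, Lemma~\ref{lem:gap} shows that this is a union of connected components. By~(\ref{eq:spread}), we can greedily choose at least $pe^{b|V|}$ successful outcomes whose words $c$ are more than $8\beta$ apart. Their clusters are disjoint.

\vspace{7pt}

\emph{Step 3.}\quad It remains to show that each successful sphere is essential in its cluster. For a vertex $(c',a)$ of that cluster, put
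\[\xi_v:=k_v^{-1}a_v\qquad\hbox{and}\qquad\bar\xi(c',a):=\frac1{|V|}\sum_v\xi_v.\]
The average of $|\xi_{tv}-\xi_v|$ over $E$ is at most $11\eta+8\beta+8\eta\leq20\eta$. Together with the norm bound, this gives
\[1-20\eta\leq\frac1{|E|}\sum_{v,t}\langle\xi_{tv},\xi_v\rangle\leq|\bar\xi|^2+\delta/4,\]
so $|\bar\xi|>1/2$. Adjacent models have values of $\bar\xi$ within $2\beta$ of each other. Therefore $\bar\xi$ extends affinely to a map from the cluster to $\bbR^{d+1}\setminus\{0\}$.

Since $|\bar\xi(x^\theta)-\theta|\leq\eta$, the composition of this map with our sphere is homotopic to the inclusion $\mathbb S^d\subseteq\bbR^{d+1}\setminus\{0\}$. So the sphere defines a class of infinite order in $H_d$ of its cluster. Classes in disjoint clusters are linearly independent, and hence the group~(\ref{eq:H}) has rank at least $pe^{b|V|}$. As $b$ does not depend on $\calO_1$ or $\kappa_1$, we conclude that $b_{d,\Sigma}(\mu)\geq b$.
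\end{proof}

\end{document}
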